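\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Slice surfaces of links detect the involution and the homology ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the maximal Euler characteristic of an equivariant slice surface for a link depends on how the involution of $S^3$ is extended over $B^4$. One fixed non-linear extension improves on the linear one by an arbitrarily large amount. We also show that a link can bound a surface in an integer homology $4$-ball whose Euler characteristic exceeds, by an arbitrarily large amount, that of all its slice surfaces in $B^4$. The surfaces we construct are smooth, and the obstructions apply to locally flat surfaces. Both results come from a link that encodes a group presentation, together with a parity argument on a real algebraic set of $\SO(3)$ representations. The corresponding questions for knots are left open.
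\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\tau$ be the involution of $S^3\subset\C^2$ given by complex conjugation. The equivariant slice genus of a $\tau$-invariant knot or link is defined using an extension of $\tau$ over $B^4$, and there are two conventions. In \cite{Sakuma,BI,DMS}, every smooth extension is allowed. The bounds from Khovanov homology in \cite{BDMS} and from real grid homology in \cite{Xiao} are proved by cutting a surface into elementary equivariant pieces, and they are stated for the linear extension $\tau_c$. Non-linear extensions exist, with knotted fixed disks, by the work of Giffen, Gordon and Sumners \cite{Giffen,Gordon74,Sumners} (see also \cite{BCC}). Xiao \cite[Section~1]{Xiao} records that it is not known whether the two conventions give different genera.

There is a parallel question without symmetry: can a knot or link bound a simpler surface in an integer homology ball than in $B^4$? Rational homology balls do give more slice disks \cite{Kawauchi}. For integer homology balls, it is a well-known open problem whether they contain a slice disk for any non-slice knot in $S^3$ (see \cite{HLL}). The two questions share a difficulty. The usual obstructions depend only on homological information about the ambient manifold, while the objects to be told apart differ in a fundamental group.

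In this paper, we answer the higher genus form of both questions for links. A \emph{slice surface} for an oriented link $L\subset S^3=\partial W$ is a compact, oriented, properly embedded surface in $W$ with oriented boundary $L$ and no closed components. It may be disconnected, and we measure it by its Euler characteristic, as in the slice--Bennequin inequality \cite{Rudolph}. Following \cite[Section~2]{Xiao}, we call an oriented $\tau$-invariant link \emph{generalized strongly invertible} if $\tau$ reverses its orientation, and \emph{generalized doubly periodic} if $\tau$ preserves it.

\begin{theorem}\label{thm:involution}
There is a smooth involution $\sigma$ of $B^4$ extending $\tau$ with the following property. For every $m\ge1$, there is a generalized strongly invertible link $\widetilde L$ with a smooth $\sigma$-invariant slice surface $\widetilde S$, such that every locally flat $\tau_c$-invariant slice surface $S'$ for $\widetilde L$ satisfies
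\[\chi(S')\le\chi(\widetilde S)-2m.\]
The same statement holds for generalized doubly periodic links.
\end{theorem}

\begin{theorem}\label{thm:ball}
There is a smooth integer homology $4$-ball $W$ with $\partial W=S^3$ with the following property. For every $m\ge1$, there is a link $L$ with a smooth slice surface $S\subset W$, such that every locally flat slice surface $S'$ for $L$ in $B^4$ satisfies
\[\chi(S')\le\chi(S)-m.\]
The inequality also holds in every integer homology ball whose fundamental group has no non-trivial homomorphism to $\SO(3)$, and in particular in every homotopy $4$-ball.
\end{theorem}

In both theorems, the surface we construct is a disjoint union of disks, annuli and pairs of pants. We know of no earlier example of either phenomenon. By Theorem~\ref{thm:ball}, a genus bound for links that holds in all homology balls cannot be sharp in $B^4$, even up to an additive constant.

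\begin{rem}\label{rem:scope}
Our links have many components, and in Theorem~\ref{thm:involution} no component is preserved by $\tau$. The pairs of pants are essential to the argument. We do not settle either question for knots, which is the setting of the remark in \cite{Xiao}, nor for links bounding disjoint disks.
\end{rem}

Both theorems come from one construction. Call a presentation
\[\cP=\langle x,y_1,\dots,y_n\mid r_1,\dots,r_n\rangle\]
\emph{unimodular} if the $n\times n$ matrix of exponent sums of the $y_j$ in the $r_i$ has determinant $\pm1$. We use $\cP$ for the group as well. Its abelianization is infinite cyclic and generated by $x$. To such a presentation we associate a smooth homology ball $W_\cP$ with boundary $S^3$, and a disk $F_\cP\subset W_\cP$ bounded by an unknot $C$. Throughout, a homology ball is a compact topological $4$-manifold with boundary $S^3$ and the integral homology of a point.

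\begin{theorem}\label{thm:general}
Let $\cP$ be a unimodular presentation admitting a homomorphism to $\SO(3)$ with non-abelian image. For every $m\ge1$, there is a link $L\subset S^3\setminus C$ with a smooth slice surface $S\subset W_\cP\setminus F_\cP$ such that the following holds. Let $F$ be a locally flat disk with boundary $C$ in a homology ball $W'$, and suppose that every homomorphism $\pi_1(W'\setminus F)\to\SO(3)$ has abelian image. Then every locally flat slice surface $S'\subset W'\setminus F$ for $L$ satisfies $\chi(S')\le\chi(S)-m$.
\end{theorem}

The generators $y_j$ correspond to $1$-handles of $W_\cP$ and are not visible on the boundary. We thread planar surfaces through these handles, following the relators, and we place annuli inside the handles. Any surface of the same topological type then forces a list of conjugacy relations among meridians. These relations recover the $y_j$ as rational functions on a component of the $\SO(3)$ representation variety of the surface complement. The hypothesis on $W'\setminus F$ shows that the resulting rational map has odd degree. Its image is therefore dense, and every representation of $\cP$ appears as a limit.

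\begin{rem}
Several ingredients are adapted from earlier work.
\begin{itemize}
\item The manifold $W_\cP$ is a punctured double of a $2$-handlebody. That the branched cover in Theorem~\ref{thm:involution} is a ball follows from Mazur's argument \cite{Mazur}, in the manner of Sumners \cite{Sumners}.
\item Annuli in the complement of a slice disk were used to construct slice knots by Cochran and Davis \cite{CD}. Jang, Kim and Powell \cite{JKP} extended this to products of a tangle exterior with an interval.
\item Solving group equations in a compact Lie group by a degree argument is due to Gerstenhaber and Rothaus \cite{GR}. Gordon \cite{Gordon81} and Agol \cite{Agol} applied representation varieties to ribbon concordance. Our surfaces need not be ribbon, so we use Stallings' theorem \cite{Stallings} in place of a balanced presentation.
\item Representations of homology cobordisms also appear in the gauge-theoretic results of Taubes \cite{Taubes} and Daemi \cite{Daemi}. Those concern smooth manifolds whose boundary is not $S^3$.
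\end{itemize}
\end{rem}

\subsection{Organization}
In Section~\ref{sec:construction}, we construct the link and its slice surface. In Section~\ref{sec:obstruction}, we obstruct surfaces of the same topological type. In Section~\ref{sec:euler}, we use linking numbers to handle all other types and prove Theorem~\ref{thm:general}. Theorems~\ref{thm:involution} and~\ref{thm:ball} are proved in Section~\ref{sec:applications}.

\section{The link associated to a presentation}\label{sec:construction}

Fix a unimodular presentation $\cP$ and an integer $m\ge1$. After a cyclic permutation, we write each relator as
\begin{equation}\label{eq:relator}
r_i=y_{j_1}^{e_1}x^{a_1}\,y_{j_2}^{e_2}x^{a_2}\cdots y_{j_l}^{e_l}x^{a_l},\qquad e_s=\pm1,\quad a_s\in\Z.
\end{equation}
The length $l$ and the other data depend on $i$. By unimodularity, $l\ge 1$ and every $y_j$ occurs in some relator.

\subsection{The ambient four-manifold}\label{sub:ambient}
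Let $F_0\subset B^4$ be the standard disk and let $C=\partial F_0$. In $S^3\setminus C$, choose disjoint balls $E_j^-,E_j^+$ for $1\le j\le n$. Away from these balls, choose $n$ small disjoint disks, with boundaries $\mu_1,\dots,\mu_n$. Attach $1$-handles $E_j\times[-1,1]$ to $B^4$ along the \emph{feet} $E_j^\pm=E_j\times\{\pm1\}$, so as to obtain an oriented manifold $Z_1$.

Fix a base point in $S^3$, a point on each $\partial E_j$, and paths from the base point to the two copies of that point. The fundamental group of $\partial Z_1\setminus(C\cup\mu_1\cup\dots\cup\mu_n)$ is free on a meridian $x$ of $C$, meridians $z_i$ of the $\mu_i$, and loops $y_j$ that enter the $j$-th handle at $E_j^-$ and leave it at $E_j^+$.

Choose disjoint knots $\rho_1,\dots,\rho_n$ in this manifold such that $\rho_i$ spells the word $r_iz_i^{-1}$. More precisely, we require the following.
\begin{itemize}
\item For each letter $y_{j_s}^{e_s}$ of \eqref{eq:relator}, the knot $\rho_i$ crosses the $j_s$-th handle once, in the direction $e_s$, along an arc $\{\mathrm{pt}\}\times[-1,1]$.
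\item The arc of $\rho_i$ that follows the $s$-th crossing, closed up through the feet and the base paths, represents $w_s$. Here $w_s=x^{a_s}$ for $s<l$, and $w_l=x^{a_l}z_i^{-1}$.
\item The knot $\rho_i$ meets the small disk bounded by $\mu_i$ exactly once and misses the other small disks. Thus $\mu_i$ is a meridian of $\rho_i$.
\end{itemize}
Attach $2$-handles to $Z_1$ along thin neighborhoods of the $\rho_i$, with any framings, and call the result $Z$. By unimodularity, $Z$ is acyclic.

Now attach the same $1$- and $2$-handles to $S^3\times[0,1]$ along $S^3\times\{1\}$. This gives a cobordism from $S^3$ to $\partial Z$, which we cap with a second copy $\overline Z$ of $Z$. The result is $W_\cP$. It is the double of $Z$ with an open ball removed, so it is a smooth homology ball. The disk $F_\cP$ is the union of $C\times[0,1]$ and the copy of $F_0$ in $\overline Z$.

\subsection{The model surface}\label{sub:surface}
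We construct a surface $S\subset W_\cP\setminus F_\cP$ and define $L$ to be its boundary. The components of $S$ are of three kinds. They are divided into $m$ \emph{layers}, and we orient them arbitrarily.

\smallskip
\noindent\emph{Disks.} Replace $\mu_i$ by $m$ parallel copies, one for each layer. Extend each copy vertically through $S^3\times[0,1]$. In $\partial Z$ it is parallel to the belt circle of the $i$-th $2$-handle, so we can cap it with a parallel copy of the cocore of that handle in $\overline Z$.

\smallskip
\noindent\emph{Planar surfaces.} Write the $i$-th $2$-handle as $D^2\times D^2$, attached along $S^1\times D^2$. We may assume that the attaching region crosses the $1$-handles as a product. Choose $3m$ disjoint arcs in the interior of the second factor, three for each layer. Each such arc $\gamma$ gives a \emph{ribbon} $S^1\times\gamma\subset\partial Z_1$.

Each time a ribbon crosses the $j$-th $1$-handle, it determines a copy of $\gamma$ in $\partial E_j$. Push the interior of this copy into $E_j$. We call the resulting arc $\beta\subset E_j$ a \emph{strand}. It cobounds a half-disk with the copy of $\gamma$, and we take these half-disks to be disjoint. The part of the ribbon outside the $1$-handles consists of $l$ rectangles in $S^3$. Adding to each rectangle the half-disks at its two ends gives $l$ disks in $S^3$, which we call \emph{flaps}. All flaps are disjoint from each other, from $C$ and from the copies of the $\mu_i$. The surface associated to the ribbon is
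\[
\bigcup_{\text{flaps }\delta}\bigl(\partial\delta\times[0,1]\bigr)\ \cup\bigcup_{\text{strands }\beta}\bigl(\beta\times[-1,1]\bigr)\ \cup\ \bigl(D^2\times\partial\gamma\bigr).
\]
It consists of two parallel copies of the core of the $2$-handle joined by $l$ parallel strips. Hence it is a sphere with $l$ holes, and its boundary components are the boundaries of the $l$ flaps.

\smallskip
\noindent\emph{Annuli.} A closed curve $\eta$ in the interior of $E_j$, disjoint from the strands, gives an annulus $\eta\times[-1,1]$ in the $1$-handle. We extend it vertically to $\partial W_\cP$, where its boundary consists of a copy of $\eta$ in each foot. We now specify a family of disjoint curves of this kind.

The fundamental group of the complement of the strands in $E_j$ is free on loops $t_\beta$. Here $t_\beta$ meets the half-disk of $\beta$ once and misses the other half-disks. We orient $t_\beta$ as a positive meridian of the surface containing $\beta\times[-1,1]$. For each pair of distinct strands $\beta,\beta'$ in the same ball $E_j$ and the same layer, choose a \emph{test curve} freely homotopic to $t_\beta t_{\beta'}$, and assign it to that layer.

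Finally, we add one more closed curve for each ball and each layer, called a \emph{hub}. The hubs are used only in Section~\ref{sec:euler}. By an \emph{object} we mean a strand, a test curve or a hub. For two objects $\kappa,\kappa'$ in $E_j$, let $\lambda(\kappa,\kappa')$ be their linking number, computed with the orientations they have in $E_j^-$, after closing up strands along their half-disks. Let $c$ be the sum of $|\lambda(\kappa,\kappa')|$ over all pairs of non-hub objects in a common ball, and put $M=2c+4$. Assign distinct positive integers $e(\kappa)$ to all non-hub objects. We choose each hub $\theta$ so that
\begin{equation}\label{eq:hub}
\lambda(\theta,\kappa)=M^{e(\kappa)}\quad\text{for each non-hub object $\kappa$ in the same ball and layer as $\theta$,}
\end{equation}
and so that $\theta$ has linking number zero with every other object. This is possible because linking numbers with the objects can be prescribed arbitrarily.

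\begin{defn}
The surface $S$ just constructed is the \emph{model surface}, and $L=\partial S$. A \emph{block} is the boundary of a component of $S$. Let $L'\subset L$ be a union of blocks. A slice surface for $L'$ is of \emph{model type} if each of its components has genus zero and is bounded by a single block.
\end{defn}

\subsection{Relations among meridians}\label{sub:relations}
Fix a layer. Let $L^\circ$ be the link consisting of $C$, the copies of the $\mu_i$ in this layer, and the boundaries of the flaps in this layer. Let $H=\pi_1(S^3\setminus L^\circ)$. We regard $x$ and $z_i$ as elements of $H$, represented by loops that miss the flaps. Each strand $\beta$ of the layer gives two elements $t_\beta^-,t_\beta^+\in H$, one from each foot.

Consider a ribbon of this layer running along $\rho_i$, and let $\beta$ be the strand at its $s$-th crossing. Write $t_s^{\mathrm{in}}$ and $t_s^{\mathrm{out}}$ for the elements given by $\beta$ in the feet where the ribbon enters and leaves the handle. Thus $(t_s^{\mathrm{in}},t_s^{\mathrm{out}})=(t^-_\beta,t^+_\beta)$ if $e_s=1$, and $(t_s^{\mathrm{in}},t_s^{\mathrm{out}})=(t^+_\beta,t^-_\beta)$ if $e_s=-1$.

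\begin{lem}\label{lem:relations}
The link $L^\circ$ is an unlink, and $t_s^{\mathrm{out}}=w_s\,t_{s+1}^{\mathrm{in}}\,w_s^{-1}$ in $H$, where the index $s$ is taken modulo $l$.
\end{lem}
\begin{proof}
The flaps are disjoint disks in the complement of the unlink $C\cup\mu_1\cup\dots\cup\mu_n$, which proves the first claim.

Let $\delta$ be the flap between the $s$-th and $(s+1)$-st crossings. A regular neighborhood of $\delta$ is a ball in which $\partial\delta$ is unknotted. So a path from the base point to the boundary of this ball determines a positive meridian of $\partial\delta$. Two such paths give meridians that are conjugate by the loop formed from the two paths and an arc on the boundary sphere. The elements $t_s^{\mathrm{out}}$ and $t^{\mathrm{in}}_{s+1}$ arise from paths arriving at the two ends of $\delta$. The loop they form misses the flaps, and it represents $w_s$ in the complement of $C\cup\mu_1\cup\dots\cup\mu_n$. Removing disjoint disks from a $3$-manifold does not change its fundamental group, so this loop also represents $w_s$ in $H$.
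\end{proof}

\section{An obstruction from representation varieties}\label{sec:obstruction}

This section is devoted to the following proposition.

\begin{prop}\label{prop:obstruction}
Let $F$ be a locally flat disk with boundary $C$ in a homology ball $W'$, such that every homomorphism $\pi_1(W'\setminus F)\to\SO(3)$ has abelian image. Suppose that the part of $L$ in some layer bounds a locally flat surface of model type in $W'\setminus F$. Then every homomorphism $\cP\to\SO(3)$ has abelian image.
\end{prop}

\subsection{The component of the trivial representation}
In this subsection, $G$ is a finitely presented group with elements $g_1,\dots,g_k$ satisfying two conditions:
\begin{enumerate}
\item[(G1)] $H_1(G;\Z)$ is free abelian with basis $g_1,\dots,g_k$, and $H_2(G;\Z)=0$;
\item[(G2)] the only homomorphism $G\to\SO(3)$ that kills all the $g_i$ is the trivial one.
\end{enumerate}
Let $R=\Hom(G,\SO(3))$, which is a compact real algebraic set. Let $V=\SO(3)^k$, and let $\pi\colon R\to V$ be evaluation on $g_1,\dots,g_k$.

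We use Stallings' theorem \cite{Stallings} in the following form. A homomorphism that is an isomorphism on $H_1(-;\Z)$ and surjective on $H_2(-;\Z)$ induces isomorphisms on all quotients by terms of the lower central series. We write $\Gamma_q$ for the $q$-th term of the lower central series of a group $\Gamma$. The next lemma is an elementary instance of the deformation theory in \cite{GM}.

\begin{lem}\label{lem:local}
There is a connected, open, semialgebraic neighborhood $U$ of $1\in V$ such that $\pi\colon\pi^{-1}(U)\to U$ is a bijection with real analytic inverse.
\end{lem}
\begin{proof}
Choose $h_1,\dots,h_p\in[G,G]$ that generate $G$ together with the $g_i$. Write $h_j=c_j(g,h)$, where $c_j$ is a product of commutators of words in the generators. Put
\[\Gamma=\langle g_1,\dots,g_k,h_1,\dots,h_p\mid h_j=c_j(g,h),\ 1\le j\le p\rangle.\]
Then $G$ is the quotient of $\Gamma$ by finitely many further relators. As a map to $\SO(3)$, each $c_j$ has zero derivative at the identity. By the implicit function theorem, $\Hom(\Gamma,\SO(3))$ is, near the trivial homomorphism, the graph of an analytic map $h=\phi(g)$.

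Let $\Pi$ be the free group on the $g_i$. The map $\Pi\to\Gamma$ is surjective on $H_1$, so $\Pi/\Pi_q\to\Gamma/\Gamma_q$ is surjective for every $q$. The composite $\Pi/\Pi_q\to G/G_q$ is an isomorphism by (G1) and Stallings' theorem. Hence $\Gamma/\Gamma_q\to G/G_q$ is injective, and each further relator lies in $\Gamma_q$ for every $q$.

An element of $\Gamma_q$, evaluated at $(g,\phi(g))$, equals $1+O(\|g-1\|^q)$. So each further relator is an analytic function of $g$ that agrees with $1$ to infinite order at $g=1$. It is therefore equal to $1$ near $g=1$. Thus $R$ also coincides with the graph of $\phi$ near the trivial homomorphism.

By (G2), $\pi^{-1}(1)$ consists of the trivial homomorphism alone. Since $R$ is compact, $\pi^{-1}(U)$ lies in that graph when $U$ is small.
\end{proof}

Let $R_0\subset R$ be the Zariski closure of $\pi^{-1}(U)$. The analytic functions on $U$ form an integral domain, so $R_0$ is irreducible. A semialgebraic set has the same dimension as its Zariski closure \cite[Proposition~2.8.2]{BCR}, so $\dim R_0=\dim V$. The algebraic set $V$ is irreducible as well, and its proper algebraic subsets are nowhere dense.

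\begin{lem}\label{lem:odd}
Let $R^\circ\subset R_0$ be a non-empty Zariski open subset and let $Y\colon R^\circ\to V$ be a regular map. Suppose that $\pi=\Phi\circ Y$ on $R^\circ$ for some polynomial map $\Phi\colon V\to V$. Then $Y(R^\circ)$ is dense in $V$ in the Euclidean topology.
\end{lem}
\begin{proof}
Consider a dominant regular map $f$ from a non-empty Zariski open subset of $R_0$ to $V$. Let $\deg f$ be the degree of the field extension $\R(R_0)\supset f^*\R(V)$. Every point of $V$ outside a proper algebraic subset has exactly $\deg f$ preimages under the complexification of $f$. The non-real preimages come in conjugate pairs. So the number of real preimages is congruent to $\deg f$ modulo $2$.

The map $\pi|_{R_0}$ is dominant, and each point of $U$ has exactly one real preimage. Hence $\deg(\pi|_{R_0})$ is odd. Since $\pi=\Phi\circ Y$, the map $Y$ is dominant, and
\[\pi^*\R(V)\subset Y^*\R(V)\subset\R(R_0).\]
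So $\deg Y$ is odd. Therefore every point of $V$ outside a proper algebraic subset has a real preimage under $Y$.
\end{proof}

\subsection{Recovering the generators from the meridians}
For a rotation $g\in\SO(3)$ through the angle $\vartheta$ about the unit vector $\mathbf n$, put $v(g)=(\sin\vartheta)\,\mathbf n\in\R^3$. This vector is a linear function of the entries of $g$, and
\begin{equation}\label{eq:equivariance}
v(hgh^{-1})=h\,v(g).
\end{equation}
If the unit quaternion $q$ lifts $g$, then $v(g)=2\re(q)\im(q)$. So for lifts $q,q'$ of $g,g'$, we have
\begin{equation}\label{eq:gram}
\langle v(g),v(g')\rangle=4\re(q)\re(q')\bigl(\re(q)\re(q')-\re(qq')\bigr).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
We work in the given layer throughout. Let $\Sigma$ be the union of $F$ and those components of the given surface that are bounded by components of $L^\circ$. Thus $\partial\Sigma=L^\circ$, and the annuli of the given surface lie in the complement of $\Sigma$. Let $G=\pi_1(W'\setminus\Sigma)$. We use the same names for elements of $H$ and their images in $G$.

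The surface $\Sigma$ has $k=4n+1$ components, all planar. As their positive meridians we take $x$, the $z_i$, and elements $u_{i,1},u_{i,2},u_{i,3}$ for the three ribbons along $\rho_i$. If $\beta$ is a strand of one of these ribbons, then $t_\beta^-$ and $t_\beta^+$ are both conjugate in $G$ to the meridian $u_{i,b}$ of that ribbon.

\smallskip
\noindent\emph{Step 1: these meridians satisfy \textup{(G1)} and \textup{(G2)}.}
Locally flat surfaces in $4$-manifolds have normal bundles \cite[Section~9.3]{FQ}. The exterior $X$ of $\Sigma$ is therefore a compact manifold, and $G$ is finitely presented. Since $W'$ is acyclic, the Thom isomorphism gives $H_1(X)\cong H_0(\Sigma)$ and $H_2(X)\cong H_1(\Sigma)$. In particular, the $k$ meridians form a basis of $H_1(G)$.

As $\Sigma$ is planar, $H_1(\Sigma)$ is generated by boundary circles. So $H_2(X)$ is generated by the peripheral tori of $L^\circ$. Their images in $H_2(G)$ come from $H_2(H)$, which vanishes because $H$ is free by Lemma~\ref{lem:relations}. Since $H_2(X)\to H_2(G)$ is onto, (G1) holds.

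A homomorphism $G\to\SO(3)$ that kills all $z_i$ and $u_{i,b}$ factors through $\pi_1(W'\setminus F)$. By hypothesis, it then factors through $H_1(W'\setminus F)\cong\Z$. We record this as follows:
\begin{equation}\label{eq:cyclic}
\text{if $\alpha\in R$ kills all $z_i$ and $u_{i,b}$, then the image of $\alpha$ is generated by $\alpha(x)$.}
\end{equation}
In particular, (G2) holds.

\smallskip
\noindent\emph{Step 2: the two feet of a handle have the same Gram matrix.}
For $\alpha\in R$ and $g\in G$, write $v_\alpha(g)=v(\alpha(g))$. By (G1), $H^2(G;\Z/2)=0$, so $\alpha$ lifts to a homomorphism to the unit quaternions. Let $\beta,\beta'$ be strands in $E_j$. The elements $t^-_\beta$ and $t_\beta^+$ are conjugate in $G$, and so are $t^-_{\beta'}$ and $t^+_{\beta'}$. The elements $t_\beta^-t_{\beta'}^-$ and $t^+_\beta t^+_{\beta'}$ are conjugate too. This is clear if $\beta=\beta'$. Otherwise they are represented by the two copies of a test curve, which cobound an annulus in $W'\setminus\Sigma$. By \eqref{eq:gram},
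\begin{equation}\label{eq:equalgram}
\langle v_\alpha(t_\beta^-),v_\alpha(t_{\beta'}^-)\rangle=\langle v_\alpha(t_\beta^+),v_\alpha(t_{\beta'}^+)\rangle\qquad\text{for all }\alpha\in R.
\end{equation}

\smallskip
\noindent\emph{Step 3: construction of rotations $A_j(\alpha)$.}
For each $j$, choose an occurrence of $y_j^{\pm1}$ in some relator. It gives three strands $\beta_1,\beta_2,\beta_3$ in $E_j$, one from each of the three ribbons along that relator. Let $\Xi_j^\pm(\alpha)$ be the $3\times3$ matrix with columns $v_\alpha(t^\pm_{\beta_b})$ for $b=1,2,3$. Let $R^\circ\subset R_0$ be the Zariski open set on which every $\Xi_j^+$ is invertible, and on $R^\circ$ define
\[A_j(\alpha)=\Xi_j^-(\alpha)\,\Xi_j^+(\alpha)^{-1}.\]
By \eqref{eq:equalgram}, the matrix $A_j(\alpha)$ is orthogonal, and
\begin{equation}\label{eq:transport}
v_\alpha(t_\beta^-)=A_j(\alpha)\,v_\alpha(t_\beta^+)\qquad\text{for every strand $\beta$ in $E_j$.}
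\end{equation}

Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis of $\R^3$. For small $\epsilon>0$, Lemma~\ref{lem:local} provides $\alpha_\epsilon\in R_0$ that kills $x$ and all $z_i$, and sends each $u_{i,b}$ to the rotation through $\epsilon$ about $\mathbf e_b$. As $\epsilon\to0$, it converges to the trivial homomorphism. So \eqref{eq:equivariance} gives
\begin{equation}\label{eq:firstorder}
\epsilon^{-1}v_{\alpha_\epsilon}(t)\longrightarrow\mathbf e_b\qquad\text{for every conjugate $t$ of $u_{i,b}$.}
\end{equation}
Hence $\alpha_\epsilon\in R^\circ$ for small $\epsilon$, and $A_j(\alpha_\epsilon)\to1$. The regular function $\det A_j$ takes only the values $\pm1$ on the irreducible set $R^\circ$, so it is identically $1$. Thus $A_j(\alpha)\in\SO(3)$.

\smallskip
\noindent\emph{Step 4: the rotations $A_j(\alpha)$ solve the relators.}
Follow one ribbon around $\rho_i$. By \eqref{eq:transport} and Lemma~\ref{lem:relations},
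\[v_\alpha(t_s^{\mathrm{in}})=A_{j_s}(\alpha)^{e_s}\,v_\alpha(t_s^{\mathrm{out}})=A_{j_s}(\alpha)^{e_s}\,\alpha(w_s)\,v_\alpha(t_{s+1}^{\mathrm{in}}).\]
Composing these identities for $s=1,\dots,l$, we find that the rotation
\[r_i\bigl(\alpha(x),A_1(\alpha),\dots,A_n(\alpha)\bigr)\,\alpha(z_i)^{-1}\]
fixes $v_\alpha(t_1^{\mathrm{in}})$. The same rotation arises from all three ribbons along $\rho_i$. By \eqref{eq:firstorder}, the three vectors that it fixes are linearly independent on a non-empty Zariski open subset of $R^\circ$. Since $R^\circ$ is irreducible,
\begin{equation}\label{eq:solve}
r_i\bigl(\alpha(x),A_1(\alpha),\dots,A_n(\alpha)\bigr)=\alpha(z_i)\qquad\text{for all }\alpha\in R^\circ.
\end{equation}
Define $Y\colon R^\circ\to V$ and $\Phi\colon V\to V$ by
\[
Y(\alpha)=\bigl(\alpha(x),(A_j(\alpha))_j,(\alpha(u_{i,b}))_{i,b}\bigr),\qquad
\Phi(\mathsf x,\mathsf y,\mathsf u)=\bigl(\mathsf x,(r_i(\mathsf x,\mathsf y))_i,\mathsf u\bigr).
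\]
Equation \eqref{eq:solve} says that $\pi=\Phi\circ Y$. By Lemma~\ref{lem:odd}, $Y(R^\circ)$ is dense in $V$.

\smallskip
\noindent\emph{Step 5: passing to the limit.}
Let $\psi\colon\cP\to\SO(3)$ be any homomorphism. Fix $j$ and a strand $\beta$ in $E_j$. Write $t_\beta^\pm=h_\pm\,u\,h_\pm^{-1}$, where $u$ is one of the $u_{i,b}$ and $h_\pm\in G$. Let $d_\pm\in\Z$ be the image of $h_\pm$ in $H_1(W'\setminus F)$.

Let $\mathbf e\in\R^3$ be a unit vector. By density, there is a sequence $\alpha_\nu\in R^\circ$ such that $v_{\alpha_\nu}(u)\neq0$,
\[
Y(\alpha_\nu)\longrightarrow\bigl(\psi(x),\psi(y_1),\dots,\psi(y_n),1,\dots,1\bigr)
\qquad\text{and}\qquad
\frac{v_{\alpha_\nu}(u)}{|v_{\alpha_\nu}(u)|}\longrightarrow\mathbf e.
\]
After passing to a subsequence, $\alpha_\nu$ converges to some $\alpha\in R$. Then $\alpha(x)=\psi(x)$, and $\alpha$ kills all $u_{i,b}$. By \eqref{eq:solve}, it also kills all $z_i$. So $\alpha(h_\pm)=\psi(x)^{d_\pm}$ by \eqref{eq:cyclic}.

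Equations \eqref{eq:equivariance} and \eqref{eq:transport} give
\[\alpha_\nu(h_-)\,v_{\alpha_\nu}(u)=A_j(\alpha_\nu)\,\alpha_\nu(h_+)\,v_{\alpha_\nu}(u).\]
Dividing by $|v_{\alpha_\nu}(u)|$ and taking the limit, we get $\psi(x)^{d_-}\mathbf e=\psi(y_j)\,\psi(x)^{d_+}\mathbf e$. The integers $d_\pm$ do not depend on $\mathbf e$, so $\psi(y_j)=\psi(x)^{d_--d_+}$. This holds for every $j$, and hence the image of $\psi$ is cyclic.
\end{proof}

\section{Linking numbers and Euler characteristic}\label{sec:euler}

\subsection{The boundary of a component}
For an object $\kappa$ in $E_j$, let $\kappa^\pm$ be the component of $L$ that contains its copy in $E_j^\pm$. The boundary of a flap links only those test curves and hubs that meet its half-disks. The copies of the $\mu_i$ link no component of $L$. The two feet of a handle induce opposite orientations on $E_j$ and on every object. It follows that for disjoint sublinks $\cA,\cA'$ of $L$,
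\begin{equation}\label{eq:linking}
\lk(\cA,\cA')=\sum_{\{\kappa,\kappa'\}}\lambda(\kappa,\kappa')\bigl(n^-(\kappa,\kappa')-n^+(\kappa,\kappa')\bigr).
\end{equation}
The sum is over pairs of objects in a common ball. The number $n^\pm(\kappa,\kappa')$ is $1$ if one of $\kappa^\pm,\kappa'^\pm$ lies in $\cA$ and the other in $\cA'$, and it is $0$ otherwise.

\begin{lem}\label{lem:dominance}
Suppose that a sum of the form \eqref{eq:linking} vanishes, where all the coefficients $n^\pm$ lie in $\{0,1,2\}$. Then $n^-(\theta,\kappa)=n^+(\theta,\kappa)$ for every hub $\theta$ and every other object $\kappa$ in the same ball and layer.
\end{lem}
\begin{proof}
Otherwise, choose a pair with $n^-\ne n^+$ for which $e=e(\kappa)$ is largest. By \eqref{eq:hub}, its term has absolute value at least $M^e$. The remaining terms contribute at most $2c+2(M+\dots+M^{e-1})$, which is less than $M^e$ because $M=2c+4$.
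\end{proof}

\begin{lem}\label{lem:parity}
Fix a layer, and let $\iota$ be a function from the set of components of $L$ in this layer to $\Z/2$. Suppose that $\iota(\kappa^-)+\iota(\kappa^+)$ takes the same value $\varepsilon_j$ for all objects $\kappa$ of the layer in $E_j$. Then $\iota$ is constant on each block of the layer.
\end{lem}
\begin{proof}
Consecutive flaps of a ribbon along $\rho_i$ are bounded by $\beta^-$ and $\beta^+$, in some order, for a strand $\beta$. Going once around the ribbon gives $\sum_s\varepsilon_{j_s}=0$. Thus the vector $(\varepsilon_j)$ lies in the kernel of the matrix of exponent sums modulo $2$. By unimodularity, every $\varepsilon_j$ is zero. So $\iota(\kappa^-)=\iota(\kappa^+)$ for all objects, which is the claim.
\end{proof}

We say that a sublink \emph{separates} two components if it contains exactly one of them.

\begin{lem}\label{lem:blocks}
Let $\cA$ be a sublink of $L$. Suppose that, for every hub $\theta$ and every other object $\kappa$ in the same ball and layer, $\cA$ separates $\theta^-$ from $\kappa^-$ if and only if it separates $\theta^+$ from $\kappa^+$. Then $\cA$ is a union of blocks. In particular, this holds if $\lk(\cA,L\setminus\cA)=0$.
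\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:parity} to the indicator function of $\cA$ in each layer. The last sentence follows from Lemma~\ref{lem:dominance}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take the link $L$ and the model surface $S$ from Section~\ref{sec:construction}. Let $S'\subset W'\setminus F$ be a slice surface for $L$. Distinct components of $S'$ are disjoint surfaces in a homology ball, so their boundaries have linking number zero. By Lemma~\ref{lem:blocks}, the boundary of each component of $S'$ is a union of blocks.

Consider a component of genus $g$ whose boundary consists of $b$ blocks, with $p$ circles in total. Its Euler characteristic is $2-2g-p$, while the corresponding part of $S$ has Euler characteristic $2b-p$. The difference is $2(b-1)+2g$. It vanishes if $(b,g)=(1,0)$. In all other cases it is at least $b$, and we call these $b$ blocks \emph{defective}. So $\chi(S)-\chi(S')$ is at least the number of defective blocks.

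If some layer had no defective block, then $S'$ would contain a surface of model type for that layer. This contradicts Proposition~\ref{prop:obstruction}. Hence there are at least $m$ defective blocks.
\end{proof}

\section{Examples and applications}\label{sec:applications}

\subsection{Homology balls}
Consider the presentation
\[\cP=\langle x,\ y_i\ (i\in\Z/5)\mid y_i\,y_{i+2}\,y_{i+1}^{-1}\ (i\in\Z/5)\rangle,\]
in which $x$ occurs in no relator. Without $x$, it is Sieradski's presentation of the binary icosahedral group \cite{Sieradski}. The matrix of exponent sums has determinant $\prod_{\zeta^5=1}(1-\zeta+\zeta^2)=1$.

Let $A_5\subset\SO(3)$ be the rotation group of the icosahedron, regarded as a group of permutations of $\Z/5$ composed from right to left. Put $s=(0\,1\,2\,3\,4)$. A direct check shows that
\[x\mapsto1,\qquad y_i\mapsto s^i\,(0\,2\,3\,1\,4)\,s^{-i}\]
defines a homomorphism $\cP\to A_5$. Its image is non-trivial and perfect, hence non-abelian.

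\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Take $W=W_\cP$. Since $x$ occurs in no relator, we can carry out the construction of $L$ inside a ball disjoint from $C$. Let $S'$ be a slice surface for $L$ in a homology ball $W''$ whose fundamental group has no non-trivial homomorphism to $\SO(3)$. Let $W'$ be the boundary connected sum of $W''$ and $B^4$, formed away from $L$ and $C$, and let $F=F_0\subset B^4$. Then $S'$ is disjoint from $F$. Moreover $\pi_1(W'\setminus F)\cong\pi_1(W'')*\Z$, so all its homomorphisms to $\SO(3)$ have abelian image. Theorem~\ref{thm:general} now gives $\chi(S')\le\chi(S)-m$.
\end{proof}

\subsection{Involutions of the four-ball}
For the rest of the paper, let
\[\cP=\langle x,y\mid y\,x^4\,y\,x^{-2}\,y^{-1}x^{-2}\rangle.\]
This presentation is unimodular. Send $x$ to a rotation through $\pi/2$, and send $y$ to a rotation through $2\pi/3$ about a perpendicular axis. Then $x^4=1$ and $x^2y^{-1}x^{-2}=y$, so the relator becomes $y^3=1$. This gives a homomorphism $\cP\to\SO(3)$ with non-abelian image.

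We identify $(B^4,\tau_c)$ with the double cover of $B^4$ branched along $F_0$. Then $(S^3,\tau)$ is the double cover of $S^3$ branched along $C$.

\begin{lem}\label{lem:cover}
The double cover of $W_\cP$ branched along $F_\cP$ is diffeomorphic to $B^4$, by a diffeomorphism that is the identity on the boundary. Its deck transformation is therefore a smooth involution $\sigma$ of $B^4$ extending $\tau$.
\end{lem}
\begin{proof}
Let $\widetilde Z$ be the double cover of $Z$ branched along $F_0$. It has one $0$-handle, two $1$-handles $y_0,y_1$ and two $2$-handles. Every exponent of $x$ in the relator is even, so the attaching circles represent $y_0y_0y_0^{-1}=y_0$ and $y_1y_1y_1^{-1}=y_1$. In $\widetilde Z\times[0,1]$, the attaching circles lie in a $4$-manifold, where homotopic links are isotopic. Thus the handles cancel and $\widetilde Z\times[0,1]\cong B^5$. So the double of $\widetilde Z$ is $S^4$. The branched cover of $W_\cP$ is the complement of a smoothly embedded ball in this double, and the claim follows from the disk theorem.
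\end{proof}

Label the two lifts of each foot by $a\in\Z/2$, using the base paths. The lifted $1$-handles join feet with the same label. So do the lifted flaps, because the exponents of $x$ are even. Each component of the model surface is planar, and its boundary circles have linking number zero with $C$. Hence the preimage of $S$ is a disjoint union $\widetilde S=S_0\sqcup S_1$ of two copies of $S$, which are interchanged by $\sigma$. Its boundary is $\widetilde L=L_0\sqcup L_1$, where $L_a$ meets only feet with label $a$. We write $\ell_a\subset L_a$ for the lift of a component $\ell$ of $L$.

Give $S_0$ the lifted orientation. If $S_1$ is given the opposite of the lifted orientation, then $\widetilde L$ is generalized strongly invertible. If it is given the lifted orientation, then $\widetilde L$ is generalized doubly periodic. In both cases, the linking numbers within each $L_a$ are those of $L$, and components of $L_0$ do not link components of $L_1$. This can be read off from the lifts of the flaps and the feet. So \eqref{eq:linking} holds for sublinks of $\widetilde L$, provided that $n^\pm(\kappa,\kappa')$ counts the labels $a$ for which one of $\kappa_a^\pm,\kappa'^\pm_a$ lies in $\cA$ and the other in $\cA'$.

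\begin{proof}[Proof of Theorem~\ref{thm:involution}]
We treat both orientations at once. Let $S'\subset B^4$ be a $\tau_c$-invariant slice surface for $\widetilde L$. A component of $S'$ is either invariant or disjoint from its image under $\tau_c$.

\smallskip
\noindent\emph{Step 1: the boundary of each component projects to a union of blocks.}
Let $\cA$ be the boundary of a component, and let $\overline\cA\subset L$ be its image. Apply Lemma~\ref{lem:dominance} to $\cA$ and $\widetilde L\setminus\cA$. This gives $n^-(\theta,\kappa)=n^+(\theta,\kappa)$ for each hub $\theta$ and each other object $\kappa$ in its ball and layer. If the component is invariant, then $\overline\cA$ separates $\theta^\pm$ from $\kappa^\pm$ exactly when $n^\pm=2$. If it is not invariant, this happens exactly when $n^\pm=1$. In both cases, Lemma~\ref{lem:blocks} shows that $\overline\cA$ is a union of blocks.

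\smallskip
\noindent\emph{Step 2: counting Euler characteristics.}
Suppose that the component has genus $g$ and that $\overline\cA$ consists of $b$ blocks, with $p$ circles in total. The part of $\widetilde S$ lying over these blocks has Euler characteristic $2(2b-p)$. If the component is invariant, its Euler characteristic is $2-2g-2p$, which is smaller by $4b-2+2g$. If it is not invariant, then the component and its image together have Euler characteristic $2(2-2g-p)$, which is smaller by $4(b-1)+4g$.

The difference vanishes for a non-invariant component with $(b,g)=(1,0)$. In all other cases it is at least $2b$, and we call the $b$ blocks defective. It therefore suffices to show that every layer contains a defective block.

\smallskip
\noindent\emph{Step 3: every layer contains a defective block.}
Suppose that some layer does not. Then over each of its blocks, $S'$ has two planar components, interchanged by $\tau_c$. Choose one of the two. For a component $\ell$ of the block, define $\iota(\ell)\in\Z/2$ by requiring $\ell_{\iota(\ell)}$ to lie on the chosen surface. For an object $\kappa$ of the layer, put $\varepsilon(\kappa)=\iota(\kappa^-)+\iota(\kappa^+)$. Thus $\kappa_0^-$ and $\kappa^+_{\varepsilon(\kappa)}$ lie on the same component of $S'$.

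Let $\theta$ be the hub of this layer and let $\kappa$ be another object of the layer. The components of $S'$ containing $\theta_0^-$ and $\kappa_0^-$ are distinct, so their boundaries have linking number zero. For this pair of sublinks, $n^-(\theta,\kappa)=1$, while $n^+(\theta,\kappa)=1$ if and only if $\varepsilon(\theta)=\varepsilon(\kappa)$. By Lemma~\ref{lem:dominance}, $\varepsilon(\kappa)=\varepsilon(\theta)$. Lemma~\ref{lem:parity} now shows that $\iota$ is constant on each block.

Consequently, over each block of the layer, one of the two components of $S'$ has its entire boundary in $L_0$. The union of these components is disjoint from its image under $\tau_c$. It therefore misses the fixed disk and embeds in the quotient. Its image is a locally flat surface of model type for the layer in $B^4\setminus F_0$. Since $\pi_1(B^4\setminus F_0)\cong\Z$ and $\cP$ has a non-abelian representation in $\SO(3)$, this contradicts Proposition~\ref{prop:obstruction}.

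Thus there are at least $m$ defective blocks, and $\chi(S')\le\chi(\widetilde S)-2m$.
\end{proof}

\begin{rem}
Each relator in the two presentations above contains exactly three letters $y_j^{\pm1}$. This is why the model surfaces consist of disks, annuli and pairs of pants. Planarity is what gives $H_2(G)=0$ in Step~1 of the proof of Proposition~\ref{prop:obstruction}. A surface of positive genus can impose additional relations on $G$, so the argument does not extend to knots as it stands.
\end{rem}

\end{document}
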